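\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}

\begin{document}
\parindent 0pc
\parskip 6pt

\title[Critical $p$-Laplace systems]{Classification of solutions to critical $p$-Laplace systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the positive finite energy solutions of cooperative $p$-Laplace systems in $\R^n$ with a homogeneous nonlinearity of critical growth, with or without a Hardy potential. Each of them is a constant vector times an extremal of the corresponding Sobolev or Hardy--Sobolev inequality. The result holds for all $1<p<n$ and any number of equations, and it needs no variational structure. Radial symmetry is obtained by moving planes, without the Kelvin transform. The components are then shown to be proportional by means of a monotonicity formula for the largest of their logarithmic derivatives.
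\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the quasilinear critical system
\begin{equation}\tag{$\mathcal S_p^*$}\label{S}
\begin{cases}
\displaystyle-\Delta_p u_i=\gamma\frac{u_i^{p-1}}{|x|^p}+\frac{f_i(u_1,\dots,u_k)}{|x|^s}&\text{in }\R^n,\\[2mm]
u_i>0,&i=1,\dots,k,
\end{cases}
\end{equation}
where $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, $1<p<n$, $0\le s<p$ and $0\le\gamma<\delta^p$. Here and below
\[
\delta=\frac{n-p}{p},\qquad p^*=\frac{np}{n-p},\qquad q=\frac{p(n-s)}{n-p},\qquad\text{so that}\quad (q-p)\delta=p-s .
\]
The map $f\in C^1((0,\infty)^k;\R^k)$ is critical, positive, cooperative and fully coupled. That is, for every $y\in(0,\infty)^k$:
\begin{itemize}
\item[$(f_1)$] $f(ty)=t^{q-1}f(y)$ for all $t>0$;
\item[$(f_2)$] $0<f_i(y)\le C_0(\max_jy_j)^{q-1}$, with $C_0$ independent of $y$;
\item[$(f_3)$] $\partial_jf_i(y)\ge0$ for $j\ne i$;
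\item[$(f_4)$] if $\emptyset\ne I\subsetneq\{1,\dots,k\}$, then $\partial_jf_i(y)>0$ for some $i\in I$ and $j\notin I$.
\end{itemize}
The model case is $k=2$ and
\begin{equation}\label{model}
f_1=a_1y_1^{q-1}+\nu\alpha y_1^{\alpha-1}y_2^\beta,\qquad
f_2=a_2y_2^{q-1}+\nu\beta y_1^{\alpha}y_2^{\beta-1},
\end{equation}
with $a_1,a_2\ge0$, $\nu>0$, $\alpha,\beta>1$ and $\alpha+\beta=q$.

A \emph{solution} is a vector $u\in W^{1,p}_{loc}(\R^n)^k$, with a.e.\ positive components, which satisfies \eqref{S} in the sense of distributions. It has \emph{finite energy} if each $u_i$ lies in $D^{1,p}(\R^n)=\{v\in L^{p^*}:\nabla v\in L^p\}$. In that case every element of $D^{1,p}(\R^n)$ is an admissible test function, by the Hardy and Hardy--Sobolev inequalities.

For a single equation the problem reads
\begin{equation}\label{scalar}
-\Delta_pu=\gamma\frac{u^{p-1}}{|x|^p}+\frac{u^{q-1}}{|x|^s},\qquad u>0 .
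\end{equation}
When $p=2$ and $s=0$, its solutions were classified by Caffarelli, Gidas and Spruck \cite{CGS} for $\gamma=0$ and by Terracini \cite{Ter} for $\gamma>0$. Both proofs use the Kelvin transform, which has no counterpart for $p\ne2$, and the quasilinear case came much later. For $\gamma=s=0$ the finite energy solutions were classified by Damascelli, Merch\'an, Montoro and Sciunzi \cite{DMMS}, V\'etois \cite{Vet} and Sciunzi \cite{Sci}; see \cite{CFR} for a proof by integral identities. For $\gamma>0=s$, radial symmetry is due to Oliva, Sciunzi and Vaira \cite{OSV}, after the estimates of Xiang \cite{Xia}. The radial solutions had been determined by Abdellaoui, Felli and Peral \cite{AFP}.

We shall use the following description of the radial profile. For $z,\theta\geq 0$ set
\begin{equation}\label{G}
G(z)=(n-p)z^{p-1}-(p-1)z^p-\gamma,\qquad \Gamma(\theta)=G\big(\theta^{\frac1{p-1}}\big).
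\end{equation}
The function $G$ increases on $[0,\delta]$, decreases on $[\delta,\infty)$, and has two zeros
\[
0\le\tau_1<\delta<\tau_2\le\tau_*:=\frac{n-p}{p-1}.
\]
Let $\Theta$ solve
\begin{equation}\label{Theta}
\Theta'=\frac{q-p}{p}\,\Gamma(\Theta),\qquad\Theta(0)=\delta^{p-1},
\end{equation}
so that $\Theta$ increases on $\R$ from $\tau_1^{p-1}$ to $\tau_2^{p-1}$. Then the functions
\begin{equation}\label{bubble}
\U_\mu(x)=\mu^{-\delta}\,\U\Big(\frac x\mu\Big),\qquad
\U(x)=|x|^{-\delta}\Big(\frac qp\,\Gamma\big(\Theta(\log|x|)\big)\Big)^{\frac1{q-p}},\qquad\mu>0,
\end{equation}
are finite energy solutions of \eqref{scalar}. For $\gamma=0$ they are the dilations of
\[
\big((n-s)\tau_*^{p-1}\big)^{\frac1{q-p}}\Big(1+|x|^{\frac{p-s}{p-1}}\Big)^{-\frac{n-p}{p-s}},
\]
that is, the Aubin--Talenti functions if $s=0$ and those of Ghoussoub and Yuan \cite{GY} if $s>0$.

We turn to systems. A solution is called \emph{synchronized} if its components are multiples of one function. For $p=2$ and $\gamma=s=0$, synchronization can be deduced from conformal invariance, see Chen and Li \cite{CL}. In the presence of the Hardy potential, Esposito, L\'opez-Soriano and Sciunzi \cite{ELS} proved it for the semilinear model \eqref{model}, developing an ODE argument of Wei and Yao \cite{WY}. Zhou and Zou \cite{ZZ} extended their theorem to Caffarelli--Kohn--Nirenberg weights, again for two equations. Recent results on synchronization for Schr\"odinger systems can be found in \cite{BHW,CLWY,FGS}. All these works concern the Laplacian.

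Critical systems with $p\ne2$ and homogeneous coupling go back at least to de Morais Filho and Souto \cite{dMS}, who computed the associated best Sobolev constant. Guo, Perera and Zou \cite{GPZ} found synchronized least energy solutions of the model system with $\gamma=s=0$. Such arguments rest on minimality and give no information on positive solutions of higher energy. As far as we know, the classification of all positive finite energy solutions has remained open for $p\neq2$, even for \eqref{model} with $\gamma=s=0$. Our main result settles it.

\begin{thm}\label{main}
Let $1<p<n$, $0\le s<p$, $0\le\gamma<\delta^p$, and assume $(f_1)$--$(f_4)$. The finite energy solutions of \eqref{S} are exactly the functions
\begin{equation}\label{sync}
u(x)=(c_1,\dots,c_k)\,\U_\mu(x-x_0),
\end{equation}
where $\mu>0$, the point $x_0$ is arbitrary if $\gamma=s=0$ and is the origin otherwise, and $c\in(0,\infty)^k$ solves
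\begin{equation}\label{alg}
f_i(c)=c_i^{p-1},\qquad i=1,\dots,k.
\end{equation}
\end{thm}

\begin{rem}
For \eqref{model}, put $t=c_1/c_2$ in \eqref{alg}. Up to the symmetries, the finite energy solutions are then in one-to-one correspondence with the positive zeros of
\[
a_1t^{q-p}+\nu\alpha t^{\alpha-p}-\nu\beta t^\alpha-a_2 .
\]
This function vanishes identically only if $\alpha=\beta=p$ and $a_1=a_2=\nu p$. In all other cases Descartes' rule of signs gives at most three solutions. There may be none, as happens when $\alpha=\beta=p$ and $a_1<\nu p<a_2$.
\end{rem}

\begin{rem}
We do not assume that $f$ is a gradient, that it is Lipschitz up to the boundary of the positive cone, or that the solutions of \eqref{alg} are isolated. Assumption $(f_4)$ cannot be dropped, since the components of a decoupled system can be dilated independently.
\end{rem}

Theorem \ref{main} follows from two separate statements. The second one requires no condition at infinity.

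\begin{thm}\label{symm}
Under the assumptions of Theorem \ref{main}, the components of a finite energy solution are radially symmetric about a common point. This point is the origin if $\gamma+s>0$.
\end{thm}

\begin{thm}\label{radial}
Under the assumptions of Theorem \ref{main}, every solution $u\in W^{1,p}_{loc}(\R^n)^k$ which is radial about the origin has the form \eqref{sync}--\eqref{alg} with $x_0=0$.
\end{thm}

Nonradial solutions of infinite energy are not treated here. The plan of the proof comes from \cite{ELS} and has three parts, which we now outline.

\subsection{The asymptotic estimates}
Without the Kelvin transform, the behavior at infinity has to be known before the planes can be moved. We obtain it by touching the largest component with radial barriers whose logarithmic slope varies slowly. The outcome is the analogue for systems of the estimates in \cite{OSV,Sci,Vet,Xia}.

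\subsection{The radial symmetry}
We use the moving plane method of Alexandrov and Serrin \cite{Ser71,GNN}. As in \cite{OSV}, a solution is compared with its reflection through test functions of D\'{\i}az--Sa\'a type \cite{DiS}. Following Damascelli and Sciunzi \cite{DS}, the critical set is handled by means of the positivity of the right-hand side. The Poincar\'e inequality needed near that set is read directly from the equation.

\subsection{The synchronization}
The key idea of \cite{ELS} is to pass to the variables $y_i=r^\delta u_i$, $t=\log r$, and to play the sign of the Wronskian of two components against their separate energies. The identities used there rely on $p=2$, on $k=2$ and on the gradient structure. However, the sign of the Wronskian just tells which of the slopes $z_i=-ru_i'/u_i$ is larger, and in this form the idea survives. We show that the energy of a component cannot decrease while its slope is the largest one. We then glue multiples of the components into one function with slope $\max_iz_i$. This function solves \eqref{scalar} with a nondecreasing coefficient in front of the critical term, and a Pohozaev obstruction forces the coefficient to be constant. This is the main new step. It uses no information on the solutions of \eqref{alg}.

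\section{Asymptotic behavior of the solutions}\label{sec2}

Given a solution $u$, we write
\[
w=\max_iu_i,\qquad Z_i=\{x\ne0:\nabla u_i(x)=0\},\qquad \LL v=-\Delta_pv-\gamma|x|^{-p}v^{p-1}.
\]

\begin{lem}\label{reg}
Each $u_i$ is bounded away from zero on bounded sets. It is of class $C^1$ in $\R^n\setminus\{0\}$ and of class $C^2$ outside $Z_i\cup\{0\}$. Moreover $|x|^\delta w(x)\to0$ as $x\to0$. If $u$ has finite energy, the same limit holds as $|x|\to\infty$.
\end{lem}

\begin{proof}
By $(f_2)$, all components satisfy $-\Delta_pu_i\le h:=\gamma|x|^{-p}w^{p-1}+C_0|x|^{-s}w^{q-1}$. A maximum of subsolutions is a subsolution, so $-\Delta_pw\le h$. Let $x\ne0$ and $0<\rho\le|x|/4$. Since $p<q\le p^*$, the function $\tilde w=\rho^\delta w(x+\rho\,\cdot)$ satisfies
\[
-\Delta_p\tilde w\le C\big(1+\tilde w^{p^*-p}\big)\tilde w^{p-1}\quad\text{in }B_2,
\]
with $C$ independent of $x$ and $\rho$. Test with $\chi^p\tilde w\min(\tilde w,T)^{p^*-p}$, where $\chi$ is a cut-off function. If $\|\tilde w\|_{L^{p^*}(B_2)}$ is below a fixed threshold, the critical term is absorbed through the Sobolev inequality, and $T\to\infty$ gives a bound for $\tilde w$ in $L^{(p^*)^2/p}(B_{3/2})$. Thus $\tilde w^{p^*-p}$ is bounded in a Lebesgue space with exponent larger than $n/p$. Moser's iteration \cite{Ser64} then yields
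\[
\rho^\delta\sup_{B_\rho(x)}w\le C\|w\|_{L^{p^*}(B_{2\rho}(x))}
\]
whenever the last norm is small. Taking $\rho$ small gives local boundedness, and taking $\rho=|x|/4$ gives the two limits.

The lower bound is the weak Harnack inequality \cite{Tru}, because $-\Delta_pu_i\ge0$ in $\R^n$. The gradient is locally H\"older continuous away from the origin by \cite{DiB,Tol}. Schauder theory applies where it does not vanish.
\end{proof}

If $\gamma=s=0$, translation invariance shows that the origin is not an exceptional point for these regularity statements. We record two elementary comparison facts.

\begin{rem}\label{scp}
Let $v_1\le v_2$ be $C^2$ functions near $x$ such that $-\Delta_pv_2+\Delta_pv_1\ge-C(v_2-v_1)$. If $v_1(x)=v_2(x)$ and $\nabla v_1(x)=\nabla v_2(x)\ne0$, then $v_1\equiv v_2$ near $x$. Indeed, near $x$ the difference satisfies a linear uniformly elliptic inequality with bounded coefficients, and the strong maximum principle applies. By Hopf's lemma the same is true in a half-ball centered at $x$, if the two inequalities are only assumed there.
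\end{rem}

For the second fact, let $\zeta$ be a positive $C^1$ function on an interval. A \emph{barrier with slope $\zeta$} is a positive radial function $\phi$ with $-r\phi'(r)/\phi(r)=\zeta(\log r)$. Since $-\Delta_p\phi=r^{1-n}\frac{d}{dr}(r^{n-p}\phi^{p-1}\zeta^{p-1})$, we have
\begin{equation}\label{riccati}
|x|^p\frac{\LL\phi}{\phi^{p-1}}=\mathcal G[\zeta](\log|x|),\qquad \mathcal G[\zeta]:=(\zeta^{p-1})'+G(\zeta).
\end{equation}
Suppose that $u_i/\phi$ has a local extremum at $x\neq 0$, with value $c$. Then $\nabla u_i(x)=c\nabla\phi(x)\ne0$, so $u_i$ is $C^2$ near $x$, and the Hessians of $u_i$ and $c\phi$ at $x$ are ordered. A local maximum point of $w/\phi$ is one of $u_i/\phi$, for any $i$ with $u_i(x)=w(x)$. Hence $(f_2)$ gives
\begin{align}
\mathcal G[\zeta](\log|x|)&\le C_0\big(|x|^\delta w(x)\big)^{q-p}&&\text{at a local maximum of }w/\phi,\label{touchmax}\\
\mathcal G[\zeta](\log|x|)&>0&&\text{at a local minimum of }u_i/\phi.\label{touchmin}
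\end{align}

\begin{lem}\label{rough}
If $\tau_1<\sigma<\delta$, then $w(x)=O(|x|^{-\sigma})$ as $x\to0$. If $u$ has finite energy and $\delta<\sigma<\tau_2$, then $w(x)=O(|x|^{-\sigma})$ as $|x|\to\infty$.
\end{lem}

\begin{proof}
Choose a smooth nonincreasing $\zeta$, equal to $\max(\sigma,\delta)$ near $-\infty$ and to $\min(\sigma,\delta)$ near $+\infty$, with $(\zeta^{p-1})'\ge-G(\sigma)/2$. Then $\mathcal G[\zeta]\ge G(\sigma)/2>0$. Let $\Omega=B_R\setminus\{0\}$ in the first case and $\Omega=\R^n\setminus\overline{B_R}$ in the second. By Lemma \ref{reg} we can choose $R$ so that $C_0(|x|^\delta w)^{q-p}<G(\sigma)/2$ in $\Omega$.

Let $\phi_T$ be the barrier with slope $\zeta(\cdot-T)$ and $\phi_T(R)=1$. It is a multiple of $|x|^{-\delta}$ near the origin in the first case, and near infinity in the second. So $w/\phi_T$ tends to zero there. By \eqref{touchmax} it has no local maximum in $\Omega$, whence $w\le\phi_T\max_{\partial B_R}w$ in $\Omega$. Let $T\to-\infty$ in the first case and $T\to+\infty$ in the second.
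\end{proof}

\begin{prop}\label{asymp}
If $u$ has finite energy, there are $A_i\in(0,\infty)$ such that
\[
R^{\tau_2}u_i(Rx)\to A_i|x|^{-\tau_2}\quad\text{in }C^1_{loc}(\R^n\setminus\{0\})\quad\text{as }R\to\infty .
\]
In particular, for some $R_0,C>1$,
\begin{equation}\label{far}
C^{-1}\le|x|^{\tau_2}u_i\le C,\qquad C^{-1}\le|x|\,|\nabla\log u_i|\le C\qquad\text{for }|x|\ge R_0 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Upper bound.} By Lemma \ref{rough} there is $\varepsilon>0$ with $(|x|^\delta w)^{q-p}\le C|x|^{-2\varepsilon}$ for $|x|\geq1$. Also $G(z)\ge c(\tau_2-z)$ on $[\delta,\tau_2]$, because $G'(\tau_2)<0$. For $0<\eta<(\tau_2-\delta)/2$ consider the increasing slope $\zeta(t)=\tau_2-\eta-e^{-\varepsilon t}$. There is $R>1$, independent of $\eta$, such that
\[
\mathcal G[\zeta](\log|x|)\ge c|x|^{-\varepsilon}>C_0(|x|^\delta w)^{q-p}\qquad\text{for }|x|\ge R .
\]
In this region the barrier with $\phi(R)=1$ satisfies $1\le(|x|/R)^{\tau_2-\eta}\phi\le e^{1/\varepsilon}$. By Lemma \ref{rough}, $w/\phi\to0$ at infinity, so \eqref{touchmax} gives $w\le\phi\max_{\partial B_R}w$. Letting $\eta\to0$ we find $w\le C|x|^{-\tau_2}$ for $|x|\ge R$.

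\emph{Lower bound.} We claim that $\ell_i(R)=R^{\tau_2}\min_{\partial B_R}u_i$ is nondecreasing. Fix $R>0$. Comparison on annuli with multiples of the $p$-harmonic functions $|x|^{-\tau_*}-\rho^{-\tau_*}$, as $\rho\to\infty$, gives $u_i\ge c|x|^{-\tau_*}$ outside $B_R$. For $\sigma\in(\tau_2,\tau_*+1)$ take a smooth nondecreasing $\zeta$, equal to $\sigma$ near $-\infty$ and to $\tau_*+1$ near $+\infty$, with $(\zeta^{p-1})'\le-G(\sigma)$. Then $\mathcal G[\zeta]\le0$. Let $\phi_T$ have slope $\zeta(\cdot-T)$ and $\phi_T(R)=1$. Since $u_i/\phi_T\to\infty$ at infinity, \eqref{touchmin} gives $u_i\ge\phi_T\min_{\partial B_R}u_i$ outside $B_R$. The claim follows as $T\to+\infty$ and then $\sigma\to\tau_2$. Together with the upper bound, it shows that $\ell_i(R)$ has a limit $A_i\in(0,\infty)$.

\emph{Convergence.} Put
\[
\kappa=(q-p)(\tau_2-\delta)>0.
\]
The vectors $u^R=R^{\tau_2}u(R\,\cdot)$ are uniformly bounded on compact subsets of $\R^n\setminus\{0\}$ for large $R$, and $\LL u^R_i=R^{-\kappa}|x|^{-s}f_i(u^R)$. By \cite{DiB,Tol} they are precompact in $C^1_{loc}(\R^n\setminus\{0\})$. Any limit $V$ of $u_i^R$ satisfies $\LL V=0$ and $V\ge A_i|x|^{-\tau_2}$, with equality at some point. The function $A_i|x|^{-\tau_2}$ solves the same equation and has no critical points. Hence $V$ is $C^2$ near the contact set, and this set is open by Remark \ref{scp}. It is also closed in the connected set $\R^n\setminus\{0\}$. Therefore $V=A_i|x|^{-\tau_2}$.
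\end{proof}

\section{Radial symmetry, proof of Theorem \ref{symm}}\label{sec3}

In this section $u$ has finite energy and $\tau=\tau_2$. For $\lambda<0$ set
\[
\Sigma_\lambda=\{x_1<\lambda\},\qquad x_\lambda=(2\lambda-x_1,x_2,\dots,x_n),\qquad u_\lambda(x)=u(x_\lambda).
\]
Inequalities and minima of vectors are meant componentwise. We fix $\lambda_0<0$ and consider $\lambda\le\lambda_0$. Constants may depend on $u$ and $\lambda_0$, but not on $\lambda$. In $\Sigma_\lambda$ we have $|x|>|\lambda_0|$ and $|x_\lambda|<|x|$. Since $u_j\ge c(1+|x|)^{-\tau}$ in $\R^n$, Lemma \ref{reg} and \eqref{far} give
\begin{equation}\label{comparable}
C^{-1}|x|^{-\tau}\le\min(u_j,u_{j,\lambda})\le u_j\le C|x|^{-\tau}\qquad\text{in }\Sigma_\lambda .
\end{equation}
Let $\xi_i=(\log u_i-\log u_{i,\lambda})^+$ in $\Sigma_\lambda$ and $\xi_i=0$ elsewhere. Then $\xi_i\in W^{1,p}_{loc}(\R^n)$ and $0\le\xi_i\le C$. We also put
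\[
b_i=|\nabla\log u_i|,\qquad D_i=(b_i+|\nabla\xi_i|)^{p-2}|\nabla\xi_i|^2,\qquad
N(\lambda)=\sum_i\int|x|^{-p\tau-p-\kappa}\xi_i^2\,dx,
\]
with $D_i=0$ where $\nabla\xi_i=0$. Note that $N(\lambda)$ is finite, because $p\tau+p>n$. It vanishes exactly when $u\le u_\lambda$ a.e.\ in $\Sigma_\lambda$.

For every $\varepsilon>0$ we have the pointwise inequalities
\begin{align}
b_i^{p-1}\xi_i|\nabla\xi_i|&\le\varepsilon\, b_i^p\xi_i^2+C_\varepsilon D_i,\label{young1}\\
b_i^{p-1}\xi_i|\nabla\xi_i|&\le\varepsilon\,\xi_i^2+C_\varepsilon b_i^{p-1}D_i\qquad\text{where }b_i\le1.\label{young2}
\end{align}
To check them, write $b=b_i$ and $\eta=|\nabla\xi_i|$. If $\eta\le b$, then $D_i$ is comparable to $b^{p-2}\eta^2$, and both follow from Young's inequality. If $\eta\ge b$, then $D_i$ is comparable to $\eta^p$. In this case the boundedness of $\xi_i$ gives \eqref{young1}, and also \eqref{young2} when $\eta\ge1$. When $b\le\eta\le1$, \eqref{young2} follows from Young's inequality and $b^{2p-2}\eta^2\le b^{p-1}\eta^p$.

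\begin{lem}\label{energy}
For $\lambda\le\lambda_0$ we have $\displaystyle\sum_i\int|x|^{-p\tau}D_i\,dx\le CN(\lambda)$.
\end{lem}

\begin{proof}
Write $v=u_\lambda$, $g_i(y)=f_i(y)/y_i^{p-1}$ and $\Omega_i=\Sigma_\lambda\cap\{u_i>v_i\}$. Consider
\[
\varphi=\frac{(u_i^p-v_i^p)^+}{u_i^{p-1}},\qquad\psi=\frac{(u_i^p-v_i^p)^+}{v_i^{p-1}}\qquad\text{in }\Sigma_\lambda,
\]
extended by zero. They vanish on $\partial\Sigma_\lambda$. By \eqref{comparable} they are bounded by $Cu_i$, and their gradients are bounded by $C(|\nabla u_i|+|\nabla v_i|)$. So they belong to $D^{1,p}(\R^n)$. Test the equation of $u_i$ with $\varphi$, that of $v_i$ with $\psi$, and subtract. With $X=\nabla\log u_i$ and $X'=\nabla\log v_i$, and using $|x_\lambda|<|x|$ and $g_i>0$, we obtain
\begin{equation}\label{picone}
\int_{\Omega_i}\big(u_i^p\,\mathcal B(X,X')+v_i^p\,\mathcal B(X',X)\big)\,dx
\le\int_{\Omega_i}\frac{g_i(u)-g_i(v)}{|x|^s}\,(u_i^p-v_i^p)\,dx .
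\end{equation}
Here, by the usual convexity inequality for $|\cdot|^p$,
\[
\mathcal B(X,X'):=|X|^p-|X'|^p-p|X'|^{p-2}X'\cdot(X-X')\ge c_p(|X|+|X'|)^{p-2}|X-X'|^2 .
\]
In $\Omega_i$ we have $X-X'=\nabla\xi_i$, and $|X|+|X'|$ is comparable to $b_i+|\nabla\xi_i|$. Hence the left-hand side of \eqref{picone} is at least $c\int|x|^{-p\tau}D_i$.

Let $m=\min(u,v)$. In $\Omega_i$ we have $m_i=v_i$, so $g_i(v)\ge g_i(m)$ by $(f_3)$. By \eqref{comparable}, the vectors $|x|^\tau u$ and $|x|^\tau m$ stay in a compact cube of $(0,\infty)^k$, on which $g_i$ is Lipschitz. Since $g_i$ is homogeneous of degree $q-p$, we get in $\Omega_i$
\[
g_i(u)-g_i(v)\le C|x|^{-(q-p)\tau}\sum_j\xi_j,\qquad u_i^p-v_i^p\le C|x|^{-p\tau}\xi_i .
\]
As $s+q\tau=p\tau+p+\kappa$, the right-hand side of \eqref{picone} is at most $CN(\lambda)$.
\end{proof}

\begin{lem}\label{tail}
There is $R_1>R_0$ such that $\displaystyle N(\lambda)\le C\sum_i\int_{B_{R_1}}\xi_i^2\,dx$ for all $\lambda\le\lambda_0$.
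\end{lem}

\begin{proof}
Let $0\le\chi\le1$ be smooth, with $\chi=0$ in $B_{R_0}$ and $\chi=1$ outside $B_{2R_0}$. We integrate $\chi\xi_i^2$ against
\[
-\operatorname{div}\big(|x|^{-p\tau-p}x\big)=p(\tau-\delta)|x|^{-p\tau-p}.
\]
There is no contribution from infinity, since $\xi_i$ is bounded and $\tau>\delta$. This gives
\[
p(\tau-\delta)\int\chi|x|^{-p\tau-p}\xi_i^2\,dx\le2\int\chi|x|^{-p\tau}|x|^{1-p}\xi_i|\nabla\xi_i|\,dx+CN(\lambda).
\]
By \eqref{far}, $b_i$ is comparable to $1/|x|$ on $\supp\chi$. We use \eqref{young1} with $\varepsilon$ small, absorb the first term, and apply Lemma \ref{energy}. The result is $\int\chi|x|^{-p\tau-p}\xi_i^2\le CN(\lambda)$. So for $R_1\ge2R_0$ the region $|x|>R_1$ contributes at most $CR_1^{-\kappa}N(\lambda)$ to $N(\lambda)$. It suffices to take $CR_1^{-\kappa}\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symm}]
\emph{Step 1: the procedure starts.} By Lemma \ref{tail} with $\lambda_0=-1$, we have $N(\lambda)=0$ for $\lambda\le-R_1$. We may therefore define
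\[
\bar\lambda=\sup\{\lambda<0:\ N(t)=0\text{ for all }t\le\lambda\}\le0 .
\]
By continuity, $u\le u_{\bar\lambda}$ in $\Sigma_{\bar\lambda}\setminus\{0_{\bar\lambda}\}$.

\emph{Step 2: if $\bar\lambda<0$, then for some $i$ the functions $u_i$ and $u_{i,\bar\lambda}$ coincide near a point of $\Sigma_{\bar\lambda}\setminus(Z_i\cup\{0_{\bar\lambda}\})$.}

Locally in $\Sigma_{\bar\lambda}\setminus\{0_{\bar\lambda}\}$, assumption $(f_3)$ gives $f_i(u_{\bar\lambda})-f_i(u)\ge-C(u_{i,\bar\lambda}-u_i)$. Thus Remark \ref{scp} applies, and it is enough to find one contact point. Suppose instead that
\begin{equation}\label{strict}
u_i<u_{i,\bar\lambda}\quad\text{in }\Sigma_{\bar\lambda}\setminus(Z_i\cup\{0_{\bar\lambda}\})\quad\text{for every }i .
\end{equation}
Take $\lambda_0=\bar\lambda/2$. We shall prove that $N(\lambda)=0$ for all $\lambda>\bar\lambda$ close to $\bar\lambda$, which contradicts the definition of $\bar\lambda$.

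We first show that, for every compact $L\subset\R^n\setminus(Z_i\cup\{0\})$,
\begin{equation}\label{regularpart}
\int_L\xi_i^2\,dx\le o(1)N(\lambda)\qquad\text{as }\lambda\downarrow\bar\lambda .
\end{equation}
Take $0\le\chi\in C_c^\infty(\R^n\setminus(Z_i\cup\{0\}))$ equal to $1$ on $L$. On its support $b_i$ lies between two positive constants. So \eqref{young1} and Lemma \ref{energy} give $\int|\nabla(\chi\xi_i^2)|\le CN(\lambda)$. By H\"older's inequality and the Sobolev inequality in $W^{1,1}$,
\[
\int\chi\xi_i^2\,dx\le C\,\big|\supp\chi\cap\{\xi_i>0\}\big|^{1/n}N(\lambda).
\]
The measure tends to zero by \eqref{strict} and dominated convergence. This proves \eqref{regularpart}.

Next we treat the critical set. Let $K=\overline{B_{R_1}}\cap\overline{\Sigma_{\lambda_0}}$, and fix a bounded open set $\Omega\supset K$ with $0\notin\overline\Omega$. By \eqref{far}, $Z_i\cap\overline{\Sigma_{\lambda_0}}$ is a compact subset of $K$. Given $\varrho\in(0,1)$, choose $\chi\in C_c^\infty(\Omega\cap\{b_i<\varrho\})$ with $0\le\chi\le1$ and $\chi=1$ near that subset. The compact set
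\[
L=\big(\supp\nabla\chi\cap\overline{\Sigma_{\lambda_0}}\big)\cup\big(K\cap\supp(1-\chi)\big)
\]
does not meet $Z_i\cup\{0\}$. In $\Omega$ we have $-\Delta_pu_i\ge c>0$ and $u_i\le C$. Testing the equation with $\chi\xi_i^2$ therefore gives
\[
\int\chi\xi_i^2\,dx\le C\int\chi\, b_i^{p-1}\xi_i|\nabla\xi_i|\,dx+C_\varrho\int_L\xi_i^2\,dx,
\]
with $C$ independent of $\varrho$. We apply \eqref{young2} with a small fixed $\varepsilon$, then Lemma \ref{energy} and \eqref{regularpart}, and find
\[
\int_{B_{R_1}}\xi_i^2\,dx\le\int\chi\xi_i^2\,dx+\int_L\xi_i^2\,dx\le\big(C\varrho^{p-1}+o(1)\big)N(\lambda).
\]
Choose first $\varrho$ small and then $\lambda$ close to $\bar\lambda$. Lemma \ref{tail} gives $N(\lambda)\le N(\lambda)/2$, as required.

\emph{Step 3: conclusion for $\gamma+s>0$.} Suppose $\bar\lambda<0$. On the open set found in Step 2, the right-hand sides of the equations of $u_i$ and $u_{i,\bar\lambda}$ agree. This is impossible, because there $f_i(u_{\bar\lambda})\ge f_i(u)>0$ and $|x_{\bar\lambda}|<|x|$. Hence $\bar\lambda=0$. The same holds in every direction, so $u$ is symmetric about every hyperplane through the origin.

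\emph{Step 4: conclusion for $\gamma=s=0$.} Now $u\in C^1(\R^n)^k$, and we let $Z_i$ denote the whole critical set of $u_i$. It is compact by \eqref{far}, and it has empty interior because $-\Delta_pu_i>0$.

We check, as in \cite{DS}, that $\R^n\setminus Z_i$ is connected. If not, it has a bounded component $\mathcal O$. The continuous field $\mathbf a=|\nabla u_i|^{p-2}\nabla u_i$ vanishes on $\partial\mathcal O$. By the local regularity theorem of Cianchi and Maz'ya \cite{CM}, $\Delta_pu_i\in L^2_{loc}$ implies $\mathbf a\in W^{1,2}_{loc}$. Hence $\mathbf a\in W^{1,2}_0(\mathcal O)$ and $\int_{\mathcal O}f_i(u)=-\int_{\mathcal O}\operatorname{div}\mathbf a=0$, contradicting $(f_2)$.

Since $u_1$ is positive and tends to zero at infinity, after a translation we have $u_1(-te_1)>u_1(0)$ for some $t>0$. Then $\bar\lambda\le-t/2<0$. Put $v=u_{\bar\lambda}$, which solves the same system, and
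\[
S_i=\{x\notin Z_i:\ u_i\equiv v_i\text{ near }x\}.
\]
This set is open. At a limit point $x\notin Z_i$ of $S_i$ we have $u_i=v_i$ and $\nabla u_i=\nabla v_i\ne0$. Moreover $u\le v$ on one side of $\partial\Sigma_{\bar\lambda}$ and $v\le u$ on the other. So $x\in S_i$ by Remark \ref{scp}, used in two half-balls if $x\in\partial\Sigma_{\bar\lambda}$. By connectedness, for each $i$ either $u_i\equiv v_i$ in $\R^n$, or $S_i=\emptyset$. In the second case $u_i<v_i$ in $\Sigma_{\bar\lambda}\setminus Z_i$.

By Step 2 the set $I=\{i:u_i\equiv v_i\}$ is not empty. Suppose it is a proper subset of $\{1,\dots,k\}$, and take $x\in\Sigma_{\bar\lambda}$ outside all the critical sets. By $(f_3)$ and $(f_4)$, $f_i(v(x))>f_i(u(x))$ for some $i\in I$. This contradicts $\Delta_pu_i=\Delta_pv_i$. Therefore $u\equiv v$.

We have shown that $u$ has a hyperplane of symmetry orthogonal to any given direction. All these hyperplanes contain the barycenter of the bounded set $\{u_1>\frac12\max u_1\}$. Hence $u$ is radial about that point.
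\end{proof}

\section{Synchronization and classification of the solutions}\label{sec4}

Let $u$ be a solution which is radial about the origin. We do not assume that it has finite energy. Testing with radial cut-off functions gives
\[
-r^{n-1}|u_i'|^{p-2}u_i'(r)=\int_0^r\Big(\gamma\frac{u_i^{p-1}}{\rho^p}+\frac{f_i(u)}{\rho^s}\Big)\rho^{n-1}\,d\rho>0 .
\]
Hence $u_i'<0$ and $u_i\in C^2(0,\infty)$. With $t=\log r$, define the positive functions
\[
y_i(t)=r^\delta u_i(r),\qquad z_i(t)=-\frac{ru_i'(r)}{u_i(r)},\qquad\theta_i=z_i^{p-1},\qquad H_i=\frac{f_i(y)}{y_i^{p-1}} .
\]
From now on a prime denotes $d/dt$. By \eqref{riccati} and $(f_1)$, the system becomes
\begin{equation}\tag{$\mathcal R_p^*$}\label{R}
y_i'=(\delta-z_i)y_i,\qquad\theta_i'=H_i-\Gamma(\theta_i)\qquad\text{in }\R .
\end{equation}
In particular $\theta_i\in C^2(\R)$. We also note that $\Gamma'(z^{p-1})=p(\delta-z)$.

\begin{lem}\label{ends}
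We have $\tau_1\le z_i\le\tau_2$ in $\R$. Moreover, $H_i\to0$ and $z_i\to\tau_1$ as $t\to-\infty$.
\end{lem}

\begin{proof}
By \eqref{R}, $\theta_i'>-\Gamma(\theta_i)$. If $z_i(t_0)<\tau_1$, then $\theta_i'\ge-\Gamma(\theta_i(t_0))>0$ for all $t\le t_0$, which contradicts $\theta_i>0$. If $z_i(t_0)>\tau_2$, then $\theta_i$ blows up in finite time, because $-\Gamma$ is positive beyond $\tau_2^{p-1}$ and grows like $\theta^{p/(p-1)}$. This proves the bounds.

For $t\le0$, the inequality $z_i\ge\tau_1$ gives $y_i(t)\ge y_i(0)e^{(\delta-\tau_1)t}$. By Lemma \ref{rough} and $(f_2)$, for every $\sigma\in(\tau_1,\delta)$,
\[
H_i(t)\le C_\sigma e^{[(q-1)(\delta-\sigma)-(p-1)(\delta-\tau_1)]t}\qquad\text{for }t\le0 .
\]
The bracket is positive for $\sigma$ close to $\tau_1$, so $H_i\to0$.

Finally, fix any $\sigma\in(\tau_1,\delta)$, and $T$ such that $H_i\le G(\sigma)/2$ on $(-\infty,T]$. On this half-line, $\theta_i'\le-G(\sigma)/2$ whenever $\sigma\le z_i\le\delta$. If $z_i(t_0)\ge\sigma$ for some $t_0\le T$, it follows that $z_i\ge\delta$ near $-\infty$. Then $y_i$ is positive and nonincreasing near $-\infty$, whereas $y_i\to0$ there by Lemma \ref{reg}. Hence $z_i<\sigma$ on $(-\infty,T]$.
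\end{proof}

We attach to each component the quantity
\begin{equation}\label{E}
E_i=H_i-\frac qp\,\Gamma(\theta_i)=\theta_i'-\frac{q-p}p\,\Gamma(\theta_i).
\end{equation}
For a single equation, $y^pE$ is a multiple of the conserved Pohozaev energy. The advantage of $E_i$ is that it depends only on the slope of $u_i$, and not on its amplitude.

\begin{lem}\label{identity}
For $j\neq i$ let $B_{ij}=y_j\,\partial_jf_i(y)/y_i^{p-1}\ge0$. Then
\[
E_i'+p(\delta-z_i)E_i=\sum_{j\ne i}B_{ij}(z_i-z_j).
\]
\end{lem}

\begin{proof}
Write $y_j'/y_j=(\delta-z_i)+(z_i-z_j)$. Since $f_i(y)/y_i^{p-1}$ is homogeneous of degree $q-p$, Euler's relation gives
\[
H_i'=(q-p)(\delta-z_i)H_i+\sum_{j\ne i}B_{ij}(z_i-z_j).
\]
On the other hand, $\frac qp(\Gamma(\theta_i))'=q(\delta-z_i)(H_i-\Gamma(\theta_i))$ by \eqref{R}. Subtract the two identities.
\end{proof}

\begin{prop}\label{synchro}
We have $z_1\equiv\dots\equiv z_k$, and $E_i\equiv0$ for every $i$.
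\end{prop}

\begin{proof}
Set
\[
z=\max_iz_i,\qquad\theta=z^{p-1},\qquad I(t)=\{i:z_i(t)=z(t)\},\qquad Y(t)=\exp\int_0^t(\delta-z).
\]
Then $Y\in C^1(\R)$. As a maximum of finitely many $C^2$ functions, $\theta$ is locally Lipschitz and has a right derivative $\theta'_+$ everywhere. Moreover $\theta'_+(t)=\theta_i'(t)$ for some $i\in I(t)$. Define
\begin{equation}\label{Q}
Q=Y^p\Big(\theta'_+-\frac{q-p}p\,\Gamma(\theta)\Big).
\end{equation}
At each point $Q$ equals one of the $Y^pE_i$. By Lemma \ref{ends}, $Y$ and all the $E_i$ tend to zero at $-\infty$. Hence
\begin{equation}\label{Qminus}
\lim_{t\to-\infty}Q(t)=0 .
\end{equation}

\emph{Step 1: $Q$ is nondecreasing.} On a bounded interval, $\theta+Ct^2$ is convex for large $C$, so $\theta'_++2Ct$ is nondecreasing. The functions $Y^p>0$ and $\Gamma(\theta)$ are Lipschitz there, and $\theta'_+$ is bounded. Thus $Q+C't$ is nondecreasing on that interval for some $C'$. It follows that $\theta'_+$ and $Q$ are differentiable almost everywhere, and that
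\begin{equation}\label{BV}
Q(t_2)-Q(t_1)\ge\int_{t_1}^{t_2}Q'\,dt\qquad\text{for }t_1<t_2 .
\end{equation}
Let $t$ be a point where $\theta'_+$ is differentiable, so that $\theta$ has a second order Taylor expansion at $t$. For each $i\in I(t)$, the function $\theta-\theta_i\ge0$ vanishes at $t$. Hence $\theta'_+(t)=\theta_i'(t)$ and $(\theta'_+)'(t)\ge\theta_i''(t)$. By Lemma \ref{identity}, at such a point
\begin{equation}\label{mono}
Q'\ge Y^p\big(E_i'+p(\delta-z_i)E_i\big)=Y^p\sum_{j\notin I(t)}B_{ij}(z-z_j)\ge0\qquad\text{for every }i\in I(t).
\end{equation}
Together with \eqref{BV}, this proves the claim. In particular $Q\ge0$ by \eqref{Qminus}.

\emph{Step 2: $Q\equiv0$.} Suppose that $Q(t_0)>0$. By Lemma \ref{ends} we have $\Gamma(\theta)\ge0$. So, for $t\ge t_0$,
\begin{equation}\label{escape}
\theta'_+\ge\frac{q-p}p\,\Gamma(\theta)+Q(t_0)Y^{-p}>0 .
\end{equation}
Thus $\theta$ is strictly increasing and bounded on $[t_0,\infty)$. By \eqref{escape} its limit is a zero of $\Gamma$, and it is larger than $\tau_1^{p-1}$. Hence $z\to\tau_2>\delta$ and $Y\to0$ as $t\to+\infty$. But then \eqref{escape} gives $\theta'_+\to+\infty$, contradicting the boundedness of $\theta$.

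\emph{Step 3: conclusion.} By Step 2 and \eqref{mono}, for almost every $t$ we have $B_{ij}(t)=0$ for all $i\in I(t)$ and $j\notin I(t)$. By $(f_4)$, this forces $I(t)=\{1,\dots,k\}$. The $z_i$ are continuous, so they coincide everywhere. Finally, $E_i=Y^{-p}Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radial}]
We first verify the properties of $\U$ stated in the introduction. Let $\zeta=\Theta^{1/(p-1)}$ and $\mathcal Y=(\frac qp\Gamma(\Theta))^{1/(q-p)}$. From \eqref{Theta} we get
\[
\mathcal Y'=(\delta-\zeta)\mathcal Y,\qquad\Theta'+\Gamma(\Theta)=\mathcal Y^{q-p}.
\]
So $\U$ has slope $\zeta$, and by \eqref{riccati} it solves \eqref{scalar} away from the origin. Since $\zeta$ is bounded and $\mathcal Y$ decays exponentially at both ends, $\U\in D^{1,p}(\R^n)$. The equation holds in all of $\R^n$, because a point has zero $p$-capacity.

Now let $u$ be a radial solution. By Proposition \ref{synchro} and \eqref{E}, the common function $\theta=\theta_i$ solves the differential equation in \eqref{Theta}, and $\Gamma(\theta)=\frac pqH_i>0$. Hence $\theta=\Theta(\cdot-\log\mu)$ for some $\mu>0$. Every $u_i$ then has the same logarithmic derivative as $\U_\mu$, that is, $u_i=c_i\U_\mu$ with $c_i>0$. By homogeneity,
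\begin{equation}\label{last}
\LL(c_i\U_\mu)-\frac{f_i(c\,\U_\mu)}{|x|^s}=\big(c_i^{p-1}-f_i(c)\big)\frac{\U_\mu^{q-1}}{|x|^s},
\end{equation}
and \eqref{alg} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{symm}, a finite energy solution is radial about a point $x_0$. This point can differ from the origin only when $\gamma=s=0$, and then the system is invariant under translations. Theorem \ref{radial} now gives \eqref{sync} and \eqref{alg}. Conversely, \eqref{last} shows that all these functions are finite energy solutions.
\end{proof}

\end{document}
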